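\documentclass[twocolumn,a4paper,prl]{revtex4}
\usepackage{amssymb,amsmath}
\usepackage{times}

\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sH}{\mathsf{H}}

\begin{document}

\title{Heating by interaction ramps in a trapped Bose gas: exact amplitudes and bounds uniform in the particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the heat left in a harmonically trapped Bose gas by an interaction ramp of duration $\tau$. We prove that the heat per particle is $\ord(\tau^{-2\alpha})$, where $\alpha$ is the order of the lowest discontinuous derivative of the ramp. The bound holds uniformly in $N$ for the exact $N$-boson dynamics with mean-field coupling, including the one-dimensional gas with contact interactions, and its exponent is sharp. We also obtain the amplitude as a sum over Bogoliubov monopole modes. This formula is asymptotically exact for the full Gross-Pitaevskii equation in one, two and three dimensions, and for the one-dimensional quantum gas when $N\gg\tau^{2\alpha}$.
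\end{abstract}

\maketitle

Slow ramps are the usual way of carrying a trapped gas from one ground state to another, and the energy they leave behind measures how well this succeeds \cite{reviews}. For interaction ramps in a harmonic trap, Zimmer and Haque found that this heat decays as a power of the ramp time $\tau$, with an exponent fixed by the ramp shape \cite{ZH,HZ}. For condensates, their evidence came from Gross-Pitaevskii (GP) numerics, a Gaussian ansatz for the cloud radius, and perturbation theory for small ramps. The ansatz does not give the correct magnitude of the heat. The strongest rigorous result we know for a confined condensate is due to Bachmann and Schraven \cite{BS}. They prove that in a slowly varying trap the GP solution stays within $\ord(1/\tau)$ of the instantaneous minimizer.

Whether the underlying quantum gas obeys such laws is a further question. Mean-field dynamics is derived by letting the particle number $N$ grow at fixed time, with error bounds that generally increase exponentially in time \cite{meanfield,Pickl}. The ordinary adiabatic theorem lets $\tau$ grow at fixed $N$, with error bounds that increase with $N$. The interchange of these limits was explicitly set aside in Ref.~\cite{GG}, and it is delicate even in two-mode models \cite{twomode}.

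In this work we prove the power laws for the $N$-body Schr\"odinger equation, with no relation imposed between $N$ and $\tau$. We also determine their amplitude. Neither the interaction nor its total change is assumed small.

In trap units, with $h=\hf(-\nabla^2+|x|^2)$ in $D$ dimensions, the Hamiltonian is
\[
H_N=\sum_{j}h_j+\frac{U}{N-1}\sum_{j<l}w(x_j-x_l),\qquad U\ge0 .
\]
The label $N=\infty$ refers to the equation $i\dot\psi=h_\psi\psi$, where $h_\psi=h+Uw*|\psi|^2$ and $\|\psi\|=1$. Its energy per particle is $E[\psi]=\av{\psi,h\psi}+\hf U\av{|\psi|^2,w*|\psi|^2}$. We treat three models:

(I) the contact gas, $w=\delta(x)$, with $D=1$ and $2\le N<\infty$;

(II) the GP equation, $w=\delta(x)$, with $D\le3$ and $N=\infty$;

(III) a radial Schwartz potential with $w\ge0$, $\hat w\ge0$, $\int w=1$, with $D\le3$ and $2\le N\le\infty$.

The gas starts in its ground state. The heat $Q_N(\tau)$ is the final energy \emph{per particle}, measured from the final ground state.

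\emph{Ramp protocols} ---
Let $U(t)=u(s)$ with $s=\eps t$ and $\eps=1/\tau$, where $u\ge0$ is smooth on $[0,T]$. Either $T=1$ and $U$ is held fixed afterwards, or $T=\infty$ and all derivatives of $u$ are integrable. Let $\alpha_i$ and $\alpha_f$ be the orders of the first nonzero derivative of $u$ at $s=0$ and at $s=T$, with $\alpha_f=\infty$ if $T=\infty$. Set
\[
\alpha=\min(\alpha_i,\alpha_f).
\]
If $\alpha_i=1$ we take $u$ strictly monotone.

All six ramps of Ref.~\cite{ZH} are included. The shapes [$k$A], with profile $s^k$ on $[0,1]$, have $(\alpha_i,\alpha_f)=(k,1)$. The shapes [$k$B], with profile $1-e^{-s^k}$, have $(k,\infty)$.

\emph{The residual energy law} ---
Let $\varphi$ be the positive normalized minimizer of $E$, with energy $e$ and chemical potential $\mu$. For a unit vector $\chi$ put $p_\chi=|\chi\rangle\langle\chi|$ and $q_\chi=1-p_\chi$. On $\varphi^\perp$ define
\[
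L=h_\varphi-\mu,\qquad Mf=Lf+2Uq_\varphi\,\varphi\,[w*(\varphi f)] .
\]
The Bogoliubov modes are real functions in $\varphi^\perp$ with
\[
MX_n=\omega_nY_n,\quad LY_n=\omega_nX_n,\quad \av{X_n,Y_m}=\delta_{nm}
\]
and $\omega_n>0$. Only radial (monopole) modes have a nonzero coupling $g_n=\av{X_n,(w*\varphi^2)\varphi}$. We number them by increasing frequency. For contact interactions they never cross (Lemma 1), and we choose them continuous in $U$. Define
\begin{gather}
c_n^{\,i,f}=\frac{u^{(\alpha)}g_n}{\omega_n^{\alpha+1}}\bigg|_{s=0,T},\qquad
\Theta_n(s)=\int_0^s\omega_n\,ds',\nonumber\\
F(\tau)=\sum_{n\ge1}\omega_n(U_f)\,\big|c_n^f-e^{-i\tau\Theta_n(T)}c_n^i\big|^2 ,
\label{F}
\end{gather}
where $U_f=u(T)$. For $T=\infty$ we have $c_n^f=0$ and omit the phase.

\textbf{Theorem.} \emph{Let $\alpha<\infty$.}

(a) \emph{In all three models there are $c,C,\tau_0,N_0>0$, depending only on $D$, $w$ and $u$, such that for $\tau\ge\tau_0$}
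\begin{align*}
Q_N(\tau)&\le C\tau^{-2\alpha}&&\text{for all }N,\\
Q_N(\tau)&\ge c\,\tau^{-2\alpha}&&\text{if }\alpha_i\ne\alpha_f,\ N\ge N_0 .
\end{align*}

(b) \emph{In models} (I) \emph{and} (II),
\[
\tau^{2\alpha}Q_N(\tau)-F(\tau)\to0
\]
\emph{as $\tau\to\infty$ and $N\tau^{-2\alpha}\to\infty$. The second condition is automatic for the GP equation.}

(c) \emph{If $\alpha_f<\alpha_i$, then $F$ is a positive constant. In all three models, $\tau^{2\alpha}Q_N(\tau)\to F$ as $N,\tau\to\infty$ at any relative rate.}

If $\alpha=\infty$, the upper bound holds with every finite exponent. We note three consequences before giving the proof.

First, the many-body gap is at least some $\Delta>0$ independent of $N$ (Lemma 4). The probability of missing the final $N$-body ground state is therefore at most $CN\tau^{-2\alpha}/\Delta$. A ramp time $\tau\gg N^{1/(2\alpha)}$ suffices to prepare that state.

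Second, for the linear ramp [1A], the heat oscillates in $\tau$ at the \emph{ramp-averaged} monopole frequencies $\Theta_n(1)$. The oscillations stay above a floor, $F\ge\sum_n\omega_n(|c_n^f|-|c_n^i|)^2$. This supplies the non-oscillating term that Ref.~\cite{HZ} found to be missing from perturbation theory.

Third, for [2A] and [3A] the sum can be performed. Differentiating $h_\varphi\varphi=\mu\varphi$ gives
\begin{equation}
M\partial_U\varphi=-q_\varphi(w*\varphi^2)\varphi,\qquad
\partial_U\varphi=-\sum_n\frac{g_n}{\omega_n}X_n .
\label{dphi}
\end{equation}
Hence, at $U=U_f$,
\[
F=u'(1)^2\av{\partial_U\varphi,L^{-1}\partial_U\varphi}
\ \ge\ \hf u'(1)^2(\partial_Ur_{\rm rms})^2 ,
\]
where $r_{\rm rms}^2=\av{\varphi,r^2\varphi}$ and $r=|x|$. The inequality is Cauchy-Schwarz against $r^2\varphi$, using $\av{r^2\varphi,Lr^2\varphi}=2r_{\rm rms}^2$. The kinetic energy of the radius motion is thus a lower bound on the leading heat. It is exact only when $\partial_U\varphi$ is a pure dilation.

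\emph{Conventions} ---
We write $\|f\|_\pm=\|h^{\pm1/2}f\|$. Constants, including those in $\ord$ and in the two-sided bound $\asymp$, never depend on $N$ or $\tau$. Dots denote $\partial_t$.

We use the following standard facts. The $N$-body equation has a unitary propagator preserving the form domain \cite{Kis}. The nonlinear equation has a unique solution for as long as $\|\psi\|_+$ stays bounded; the usual argument \cite{Carles} is unaffected by a smooth coefficient $U(t)$. In both cases the energy changes only through $\dot U$. The minimizer $\varphi$ is unique and radial \cite{LSY}, and is a Schwartz function by elliptic regularity.

Since $\varphi>0$ is the ground state of $h_\varphi$, we have $L\asymp M\asymp h$ as forms on $\varphi^\perp$. The implicit function theorem then makes $\varphi$ analytic in $U\ge0$, in every norm $\|h^k\cdot\|$. The modes of all angular momenta form a complete system, because $M^{-1/2}L^{-1}M^{-1/2}$ is compact and positive.

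For $\zeta=\zeta_R+i\zeta_I\perp\varphi$ we use the mode amplitudes
\[
z_n(\zeta)=\av{Y_n,\zeta_R}+i\av{X_n,\zeta_I}.
\]
The quadratic part of $E-e$ at $\varphi$ is
\begin{equation}
\av{\zeta_R,M\zeta_R}+\av{\zeta_I,L\zeta_I}=\sum_n\omega_n|z_n|^2\asymp\|\zeta\|_+^2 .
\label{hess}
\end{equation}

\emph{Monopole spectrum} ---
Oscillations launched at $s=0$ must be followed through the whole ramp. Level crossings could redistribute them among the modes. If $\alpha_i=1$, so could three-wave resonances, since an amplitude $\eps$ then acts for a time $1/\eps$.

\textbf{Lemma 1.} \emph{For $w=\delta(x)$ and $D\le3$, the radial frequencies are simple for all $U\ge0$. Each relation $\omega_k+\omega_l=\omega_n$ holds for only finitely many $U$ in any bounded interval.}

\emph{Proof.} A degenerate frequency $\omega$ would have a nonzero radial mode with $X(0)=0$. Write $X=-\varphi a$ and $(L+2U\varphi^2)X=\omega\varphi b$. Then $\varphi b$ differs from $Y$ by a multiple of $\varphi$. With $m=r^{D-1}\varphi^2$, the mode equations become
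\[
\partial_r(m\partial_rb)=2\omega ma,\quad
\partial_r(m\partial_ra)=2m(\omega b+2U\varphi^2a).
\]
Integrating from the origin gives a Volterra system with nonnegative kernels and $a(0)=0$. If $b(0)=0$ the solution vanishes, so take $b(0)=1$. Then $a,b>0$ for $r>0$, and $m\partial_rb\ge c>0$ for $r\ge1$. It follows that $\av{Y,LY}\propto\int m(\partial_rb)^2dr=\infty$, a contradiction.

Being simple, the frequencies are analytic in $U$. It remains to show that no resonance holds identically. At $U=0$ the modes are the oscillator states $\varphi P_n/\sqrt{\beta_n}$, where $P_n=L_n^{(D/2-1)}(r^2)$ and $\beta_n=\binom{n+D/2-1}{n}$. First-order perturbation theory for the eigenvalue $\omega_n^2$ of $L(L+2U\varphi^2)$ gives
\[
\omega_n=2n+U(2\pi)^{-D/2}(2I_n-1)+\ord(U^2),
\]
with $I_n=(2\pi)^{D/2}\beta_n^{-1}\int\varphi^4P_n^2$. An identical resonance therefore requires $n=k+l$ and
\begin{equation}
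I_{k+l}=I_k+I_l-\hf .
\label{res}
\end{equation}
The Laguerre generating function yields
\begin{equation}
\sum_{n,m}y^nz^m\!\int\!\varphi^4P_nP_m=\big[\pi(2-y-z)\big]^{-D/2}.
\label{gen}
\end{equation}
Hence $I_0=1$ and
\[
\frac{I_{n+1}}{I_n}=\frac{(4n+D)(4n+D+2)}{8(n+1)(2n+D)} .
\]
For $D=1,3$ this is an odd integer over an even one. The same is true for $D=2$, where it equals $(2n+1)/(2n+2)$. The power of 2 in the denominator of $I_n$ thus increases strictly with $n$. It is larger for $I_{k+l}$ than for each term on the right of Eq.~\eqref{res}, so that equation fails. $\square$

Equation \eqref{gen} also gives $g_n^2=(2\pi)^{-D}\beta_n4^{-n}$ at $U=0$. For a contact ramp with $U_f=0$ and $\alpha_f<\alpha_i$, the amplitude is therefore fully explicit:
\[
F=\frac{[u^{(\alpha)}(1)]^2}{(2\pi)^D}\sum_{n\ge1}\frac{\beta_n}{4^n(2n)^{2\alpha+1}} .
\]
The Gaussian ansatz retains only the term $n=1$.

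\emph{Condensate trajectories} ---
We next construct approximate mean-field solutions $\chi(t)$. Their error, modulo a phase, is the residual
\[
\gamma=q_\chi(i\dot\chi-h_\chi\chi).
\]
Write $\chi=(\varphi+\zeta)/\|\varphi+\zeta\|$, where $\varphi$ is the instantaneous minimizer and $\zeta\perp\varphi$. Substitution gives $\gamma=iq_\chi\mathcal E/\|\varphi+\zeta\|$, with
\begin{equation}
\mathcal E=q_\varphi\dot\zeta-J\zeta+\dot U\big(\partial_U\varphi+\av{\partial_U\varphi,\zeta}\zeta\big)+i\mathcal N(\zeta).
\label{eom}
\end{equation}
Here $J\zeta=L\zeta_I-iM\zeta_R$, so $J$ multiplies $z_n$ by $-i\omega_n$. The term $\mathcal N$ is the part of $q_\varphi h_\chi(\varphi+\zeta)-\av{\varphi,h_\chi(\varphi+\zeta)}\zeta$ of second and higher order in $\zeta$. It is a smooth map on Schwartz functions.

The \emph{slow trajectory} $\chi^{\rm sl}$ is given by $\zeta^{\rm sl}=\sum_{j=1}^{4\alpha}\eps^j\zeta_j(s)$. Since $J$ is invertible, we can choose the $\zeta_j$ successively to cancel $\mathcal E$ through order $\eps^{4\alpha}$. By induction, $\zeta_j$ is a polynomial in $u',\dots,u^{(j)}$ with $j$ derivatives in each term. Its coefficients are Schwartz functions depending smoothly on $u$. The term containing $u^{(j)}$ is $u^{(j)}J^{-j}\partial_U\varphi$. In particular $\zeta_1=iu'L^{-1}\partial_U\varphi$ is purely imaginary.

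All $s$-derivatives of $\chi^{\rm sl}$, and also $\eps^{-4\alpha-1}\gamma$, are dominated in $\|\cdot\|_+$ by fixed bounded integrable functions of $s$. Thus
\begin{equation}
\int\|\gamma\|_+dt=\ord(\eps^{4\alpha}).
\label{slowres}
\end{equation}
At both ends $u',\dots,u^{(\alpha-1)}$ vanish. Using Eq.~\eqref{dphi}, we find there
\begin{gather}
\zeta^{\rm sl}=\eps^\alpha\zeta_\alpha+\ord(\eps^{\alpha+1}),\qquad z_n(\zeta_\alpha)=-i^\alpha c_n^{\,i,f},
\label{ends}\\
(\eps\partial_s)^j\chi^{\rm sl}=\ord(\eps^\alpha)\qquad(j\ge1).
\label{endder}
\end{gather}
Because $w*\varphi^2$ is not constant, $\partial_U\varphi\ne0$. Hence $\zeta_\alpha\ne0$ at an end where $u^{(\alpha)}\ne0$.

If $\alpha_i=\alpha$, the slow trajectory misses the initial condition at order $\eps^\alpha$. We correct this by adding free oscillations.

\textbf{Lemma 2.} \emph{Let $w=\delta(x)$, let $T_1\le T$ be finite, and let $\sigma>0$. For small $\eps$ there is a smooth trajectory $\zeta=\zeta^{\rm sl}+\eps^\alpha\eta$ on $[0,T_1]$ with}
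\begin{gather*}
\|\zeta(0)\|_++\int\|\gamma\|_+dt\le\sigma\eps^\alpha,\qquad\int\|\dot\chi\|_+dt\le C,\\
\sum_n\omega_n\big|z_n(\eta)-i^\alpha c_n^ie^{-i\tau\Theta_n(s)}\big|^2\le\sigma^2 .
\end{gather*}
\emph{The constant $C$ depends on $T_1$ but not on $\sigma$.}

\emph{Proof.} By min-max, $\omega_n\asymp n$ throughout the ramp. Since $\|J\zeta_\alpha(0)\|_+<\infty$, we have $\sum n^3|c_n^i|^2<\infty$. Let $\eta_0$ have amplitudes $z_n=i^\alpha c_n^ie^{-i\tau\Theta_n}$ for $n\le n_0$ and zero otherwise. The omitted tail is arbitrarily small for large $n_0$.

Insert $\zeta^{\rm sl}+\eps^\alpha\eta_0$ in Eq.~\eqref{eom}. The terms of order $\eps^\alpha$ cancel. At order $\eps^{\alpha+1}$ there remain finitely many oscillating sources, with radial Schwartz coefficients smooth in $s$. Their frequencies are $\pm\omega_k$ and, if $\alpha=1$, also $\pm\omega_k\pm\omega_l$, with $k,l\le n_0$. A source $e^{-i\int\nu dt}$ in the equation for $z_n$ is resonant only when $\nu=\omega_n$.

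By simplicity, a source linear in $\eta_0$ can resonate only through the action of a mode on itself. Write that mode as $aX_n+ibY_n$, so that $z_n=a+ib$. It acts on itself in two ways.

The $s$-dependence of $X_n$ and $Y_n$ contributes $\av{Y_n,\partial_sX_n}\bar z_n$, because $\av{X_n,Y_n}=1$. The other contribution is the cross term with $\zeta_1$ in $\mathcal N$. Direct expansion shows that the quadratic part $\mathcal N_2$ is half the real gradient, on $\varphi^\perp$, of
\[
E_3=2U\Big(\int\varphi\,\zeta_R|\zeta|^2-\av{\varphi^3,\zeta_R}\|\zeta\|^2\Big).
\]
Consequently $z_n(i\mathcal N_2)=\hf(i\partial_a-\partial_b)E_3$. Now $E_3$ is even in $\zeta_I$ and $\zeta_1$ is imaginary, so the cross term in $E_3$ is a multiple of $ab$. It too contributes a multiple of $\bar z_n$. Both self-couplings have $\nu=-\omega_n$ and are nonresonant.

By Lemma 1 and the monotonicity of $u$, the quadratic sources resonate at only finitely many $s$. Multiply them by a smooth cutoff that vanishes near these points. Let $\eps\eta_1$ be the forced response to the linear sources and the cut-off quadratic ones. It is obtained from the (reduced) resolvent of $J$ at each source frequency, so it also has smooth Schwartz coefficients.

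For $\eta=\eta_0+\eps\eta_1$, the residual is $\ord(\eps^{\alpha+2})$ plus the discarded sources. These are $\ord(\eps^{\alpha+1})$ independently of the cutoff, and are supported on an arbitrarily small set of $s$. Finally, $\|\dot\eta\|_+^2\le C\sum n^3|c_n^i|^2+o(1)$, so $\|\dot\chi\|_+\le C\eps$. Choose first $n_0$, then the cutoff, then $\eps$. $\square$

\emph{Energy cost of leaving the condensate} ---
We now bring in the quantum gas. For an exchange-symmetric two-body form $W$, let $\av W=\av{\Psi,W_{12}\Psi}$, and let $\|W\|$ be its norm relative to the form $h_1+h_2$. The operator
\[
\widehat W=\frac2{N-1}\sum_{j<l}W_{jl}
\]
has expectation $N\av W$. For a one-body operator we write $\bar O=O_1+O_2$. Then $H_N=\widehat\sH$ with $\sH=\hf(\bar h+Uw_{12})$.

Given a unit vector $\chi$ with $\|\chi\|_+\le C$, abbreviate $p=p_\chi$ and $q=q_\chi$. We measure depletion by
\[
d_\chi=\|h_1^{1/2}q_1\Psi\|^2,\qquad \nn\Psi_\chi^2=\|\Psi\|^2+Nd_\chi .
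\]
Define $g_W$ by $\av{f,g_W}=\av{f\otimes\chi,W\chi\otimes\chi}$, and set $W_\chi=\av{\chi,g_W}$. We call $W$ \emph{flat at $\chi$} if $g_W=0$.

For $N=\infty$ we read $\Psi=\psi\otimes\psi$ and $1/N=0$. In that case $\|W\|$ is the norm of $W$ as a four-linear form in $\|\cdot\|_+$, which is finite for $w=\delta(x)$ in $D\le3$ by Sobolev's inequality. We also assume $d_\chi\le1$ when $N=\infty$. The estimates below keep $d_\chi$ small, so this assumption persists by continuity.

\textbf{Lemma 3.} \emph{For Hermitian $W$ and normalized symmetric $\Psi$,}
\[
|\av W-W_\chi|\le4\|qg_W\|_-\,d_\chi^{1/2}+C\|W\|\,(d_\chi+1/N).
\]
\emph{In particular, if $W$ is flat, then $\widehat W$ is a form of norm at most $C\|W\|$ with respect to $\nn\cdot_\chi$.}

\emph{Proof.} Subtract $W_\chi$ from $W$, so that $PWP=0$ for $P=p_1p_2$. The block $(1-P)W(1-P)$ has a factor $q$ on each side and contributes at most $C\|W\|d_\chi$. The blocks $q_1p_2WP$, $p_1q_2WP$ and their adjoints give the first term of the bound.

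For the pair-creation block, introduce
\[
B_{12}=h_1^{1/2}(h_1+h_2)^{-1}WP,\qquad \|B\|\le C\|W\| .
\]
By symmetry,
\[
\av{q_1q_2WP}=\frac{2}{N-1}\Big\langle h_1^{1/2}q_1\Psi,\sum_{j\ge2}q_jB_{1j}\Psi\Big\rangle .
\]
In the squared norm of the sum, each diagonal term is at most $\|B\|^2$. A term with $j\ne l$ equals $\av{q_jB_{1j}q_l\Psi,\,q_lB_{1l}q_j\Psi}$, which is at most $2\|B\|^2d_\chi$ in modulus. The block is thus bounded by $C\|W\|d_\chi^{1/2}(d_\chi+1/N)^{1/2}$. The last claim follows by polarization. $\square$

For $f\perp\chi$ let $A[f]=|f\rangle\langle\chi|+|\chi\rangle\langle f|$. With $\xi=qh_\chi\chi$, define the relative energy
\[
G(U,\chi)=\sH-\hf\bar A[\xi]-E[\chi].
\]
This form is flat at $\chi$, and $G(U,\varphi)=\sH-e$.

\textbf{Lemma 4.} \emph{There are $C_0,\Delta>0$ such that, for $U$ in the range of the ramp and $\|\chi-\varphi\|_+$ sufficiently small,}
\begin{equation}
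Z^2:=\av{G(U,\chi)}+C_0/N\ \asymp\ d_\chi+1/N .
\label{coerc}
\end{equation}
\emph{For finite $N$, the operator $\widehat G(U,\chi)$ has a unique ground state $\Omega_\chi$ and a gap of at least $\Delta$.}

\emph{Proof.} We first fix $U$ and take $\chi=\varphi$. Then
\[
\av G=\av{L_1}+\hf U\av{\tilde w},
\]
where $\tilde w(x,y)$ is the $w$-interaction between the signed measures $\delta_x-\varphi^2$ and $\delta_y-\varphi^2$. The first term is at least $c\,d_\varphi$. For $N=\infty$ the second is nonnegative. In model (III), $\sum_{j,l}\tilde w(x_j,x_l)\ge0$, and removing the diagonal gives $\av{\tilde w}\ge-4w(0)/(N-1)$.

In model (I), split $w=w_\kappa+(w-w_\kappa)$, with $w_\kappa$ a normalized Gaussian of width $\kappa$. The first part is handled as in (III). For a two-body function $f$, the map $x\mapsto\int|f(y+x,y)|^2dy$ is H\"older-$\hf$ with constant $C\|f\|_{H^1}^2$. The second part therefore contributes to $\tilde w$ a form of norm $\ord(\kappa^{1/2})$, which is flat at $\varphi$. By Lemma 3 it is absorbed for a small fixed $\kappa$.

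This proves the lower bound in Eq.~\eqref{coerc}, and Lemma 3 gives the upper bound. Using $\varphi^{\otimes N}$ as a trial state, we see that the ground state $\Omega$ of $H_N$ has
\begin{equation}
E_N=Ne+\ord(1),\qquad d_\varphi=\ord(1/N).
\label{gs}
\end{equation}

For each $N$ the gap is positive by the Perron-Frobenius theorem. Suppose it tends to zero along a sequence $N\to\infty$. In the span of the two lowest eigenvectors, choose a unit vector $\Psi\perp\varphi^{\otimes N}$. Then $\nn\Psi_\varphi\le C$ and $\|(H_N-E_N)\Psi\|\to0$. For a mode of any angular momentum, set
\[
O=\hf|\varphi\rangle\langle X_n+Y_n|+\hf|Y_n-X_n\rangle\langle\varphi|
\]
and $b=N^{-1/2}\sum_jO_j$. With $W=[\sH,\bar O]+\hf\omega_n\bar O$ we have
\begin{equation}
(H_N-E_N+\omega_n)b\Psi=b(H_N-E_N)\Psi+N^{-1/2}\widehat W\Psi .
\label{comm}
\end{equation}
In a product state near $\varphi$, $\av{O_1}=z_n$ to first order, and $\av W=(\omega_n-i\partial_t)\av{O_1}$ along the mean-field flow. This vanishes to first order by Eq.~\eqref{eom}. The Hermitian and anti-Hermitian parts of $W$ are therefore flat.

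Pair Eq.~\eqref{comm} with $b\Psi$. Using Eq.~\eqref{coerc}, Lemma 3 and $\|b^*\Phi\|\le C\nn\Phi_\varphi$, we get
\[
\nn{b\Psi}_\varphi\le C_n\big(\|(H_N-E_N)\Psi\|+N^{-1/2}\big)\to0 .
\]
Expand $\Psi=\sum_m\varphi^{\otimes(N-m)}\otimes_s\Psi^{(m)}$ in excitations orthogonal to $\varphi$ \cite{LNSS}. As $h$ has compact resolvent, the bound on $\nn\Psi_\varphi$ makes a subsequence converge strongly in the excitation Fock space. The limit is a unit vector with no vacuum component. It is annihilated by $a(X_n+Y_n)+a^*(Y_n-X_n)$ for all $n$.

Its lowest nonzero component is then annihilated by every $a(X_n+Y_n)$. Contracting all but one variable gives a real $f\ne0$ in $\varphi^\perp$, with $\|f\|_+<\infty$, orthogonal to every $X_n+Y_n$. But completeness implies
\[
\|f\|^2=\sum_n\av{f,X_n}\av{Y_n,f}=-\sum_n\av{f,X_n}^2\le0 .
\]
This contradiction proves the uniform gap at fixed $U$.

Finally let $(U',\chi)$ be near $(U,\varphi)$, with phase chosen so that $\av{\varphi,\chi}>0$. Let $e^S$ be the plane rotation taking $\varphi$ to $\chi$. The form $e^{-\bar S}G(U',\chi)e^{\bar S}-G(U,\varphi)$ is flat at $\varphi$ and has norm $\ord(|U'-U|+\|\chi-\varphi\|_+)$. By Lemma 3 it is a small relative form perturbation, uniformly in $N$. Both claims extend to a neighborhood by min-max, and to the whole ramp by compactness. $\square$

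For $U'=U$, the same perturbation argument shows that
\begin{equation}
\nn{(e^{-S})^{\otimes N}\Omega_\chi-\Omega}_\varphi\le C\|\chi-\varphi\|_+
\label{rot}
\end{equation}
for a suitable phase of $\Omega_\chi$.

\emph{Ramps that create many quanta} ---
The rest of the proof divides according to $\lambda=\sqrt N\eps^\alpha$, whose square sets the scale of the total heat. For large $\lambda$ we use the following stability estimate.

\textbf{Lemma 5.} \emph{Let the gas evolve exactly, and let $\chi(t)$ be one of the trajectories constructed above. With $v=|\dot U|+\|\dot\chi\|_++\|\gamma\|_+$,}
\[
|\partial_tZ^2|\le Cv\,Z^2+C\|\gamma\|_+Z .
\]

\emph{Proof.} For finite and infinite $N$ alike, $\partial_t\av\sH=\av{\dot\sH}$ and $\partial_t\av{O_1}=\av{\dot O_1}+i\av{[\sH,\bar O]}$. Since $\xi=iq\dot\chi-\gamma$, this gives
\[
\partial_t\av G=\big\langle\dot G+i[\bar A[iq\dot\chi],G]\big\rangle-\big\langle i[\bar A[\gamma],G]\big\rangle .
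\]
Let $R$ be Kato's transport \cite{Kato}, defined by $i\dot R=A[iq\dot\chi]R$ and $R(0)=1$. It carries $p_{\chi(0)}$ to $p_{\chi(t)}$. The form $(R\otimes R)^*G\,(R\otimes R)$ is flat at $\chi(0)$ at all times, and hence so is its derivative. This says that the first form on the right is flat at $\chi(t)$. Its norm is $\ord(v)$.

The second form has norm $\ord(\|\gamma\|_+)$. Its expectation in $\chi\otimes\chi$ vanishes because $G$ is flat. Lemmas 3 and 4 now give the claim. $\square$

Since $\int v\,dt$ is bounded independently of $\tau$, Gr\"onwall's inequality costs only a constant factor, in either direction of time. We also use
\begin{gather*}
|d_\chi^{1/2}-d_\varphi^{1/2}|\le C\|\chi-\varphi\|_+,\\
d_\chi+d_\varphi\ge c\|\chi-\varphi\|^2 .
\end{gather*}
The second bound follows from $q_\chi+q_\varphi\ge1-\av{\varphi,\chi}$.

Take $\chi=\chi^{\rm sl}$. By Eqs.~\eqref{ends} and \eqref{gs}, initially $Z\le C(\eps^\alpha+N^{-1/2})$, and $Z\ge c\eps^\alpha$ if $\alpha_i=\alpha$. Lemma 5 and Eq.~\eqref{slowres} carry both bounds to $s=T$. There we pass from $\chi$ to $\varphi$ and apply Eqs.~\eqref{coerc} and \eqref{gs}. The result is
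\begin{equation}
\begin{aligned}
Q_N&\le C(\eps^{2\alpha}+1/N),\\
Q_N&\ge c\eps^{2\alpha}-C/N\quad\text{if }\alpha_i<\alpha_f .
\end{aligned}
\label{rough}
\end{equation}

For the amplitude, take $\chi$ from Lemma 2, with $\sigma\le1\le\lambda$. Lemma 5 gives $d_\chi^{1/2}\le C\eps^\alpha(\sigma+1/\lambda)$ at $s=T_1$. If $T=1$, put $T_1=1$ and $\tilde\chi=\varphi$. If $T=\infty$, put $\tilde\chi=\chi^{\rm sl}(T_1)$.

The form $W=G(U,\tilde\chi)$ is flat at $\tilde\chi$, and $\|\chi-\tilde\chi\|_+=\ord(\eps^\alpha)$. At $\chi$ we therefore have $\|g_W\|_-=\ord(\eps^\alpha)$. Moreover, $W_\chi$ equals the quadratic form \eqref{hess} at $\zeta-\tilde\zeta$, up to a factor $1+\ord(\eps)$. Lemma 3 yields
\begin{equation}
\av W=\sum_n\omega_n|z_n(\zeta-\tilde\zeta)|^2+\eps^{2\alpha}\,\ord(\sigma+\lambda^{-1}+\eps).
\label{ampl}
\end{equation}
For $T=1$ the left side is $Q_N+\ord(1/N)$. By Eq.~\eqref{ends} and Lemma 2, the sum is $\eps^{2\alpha}[F+\ord(\sigma+\eps)]$. Let $\eps\to0$ and $\lambda\to\infty$, and then $\sigma\to0$.

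For $T=\infty$, the same limits show that $\eps^{-2\alpha}Z^2$, taken for the slow trajectory at $s=T_1$, tends to $\sum_n\omega_n(u(T_1))|c_n^i|^2$. By Lemma 5, the rest of the ramp changes $Z$ by $\ord(\eps^{4\alpha})$ and by a factor that tends to 1 as $T_1\to\infty$, uniformly in $\eps$ and $N$. At $s=\infty$ we have $Z^2=Q_N+\ord(1/N)$. This completes the proof of (b).

If $\alpha_f<\alpha_i$, the slow trajectory itself satisfies the conclusions of Lemma 2 with $\sigma=\ord(\eps)$, in all three models. Equation \eqref{ampl} then reads
\begin{equation}
\eps^{-2\alpha}Q_N=F+\ord(\eps+1/\lambda).
\label{large}
\end{equation}
Equations \eqref{rough} and \eqref{large} prove (a) for $\lambda\ge\Lambda$, where $\Lambda$ is a large constant.

\emph{Ramps that create few quanta} ---
For $\lambda\le\Lambda$, the error $1/N$ above can exceed the heat itself. We must now follow the correlated ground state as well as the condensate. Let $\chi=\chi^{\rm sl}$, and allow constants to depend on $\Lambda$.

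At either end of the ramp, $\ell=\|\chi-\varphi\|_+=\ord(\eps^\alpha)$. Thus $\sqrt N\ell$ is bounded, and the norms $\nn\cdot_\chi$ and $\nn\cdot_\varphi$ are equivalent. Define there
\begin{gather*}
\varrho(\Phi,\Phi')=\min_\theta\nn{\Phi-e^{i\theta}\Phi'}_\varphi,\\
\mathcal D(\Phi)=\av{\Phi,(H_N-E_N)\Phi}^{1/2}.
\end{gather*}
By Lemma 4, $\mathcal D$ is a seminorm bounded by $C\nn\cdot_\varphi$, and $\mathcal D(\Phi)\asymp\varrho(\Phi,\Omega)$ for unit vectors.

We first locate $\Omega_\chi$. Expand the energy of $(e^S)^{\otimes N}\Omega$ in $S$. The linear term vanishes because $\Omega$ is a minimizer, so
\[
\mathcal D\big((e^S)^{\otimes N}\Omega\big)^2=N\big[\hf\av{[[\sH,\bar S],\bar S]}_\Omega+\ord(\ell^3)\big].
\]
With $\varphi^{\otimes N}$ in place of $\Omega$, the bracket is the expansion of $E[\chi]-e\asymp\ell^2$. The two expectations differ by $\ord(\ell^2N^{-1/2})$, by Lemma 3 and Eq.~\eqref{gs}. Together with Eq.~\eqref{rot}, this gives
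\begin{equation}
\mathcal D(\Omega_\chi)=\sqrt{N(E[\chi]-e)}\;\big[1+\ord(\ell+N^{-1/2})\big].
\label{static}
\end{equation}

Next we show that the exact propagator $\mathcal U$ transports $\Omega_\chi$. Pass to the frame moving with $R^{\otimes N}$. Up to a scalar, the generator becomes
\[
K(s)-\sum_j(R^*A[\gamma]R)_j ,
\]
where $K$ is $(R^{\otimes N})^*\widehat G\,R^{\otimes N}$ minus its lowest eigenvalue. In this frame we use the fixed norm $\nn\cdot_{\chi(0)}$. It is equivalent to $\nn\cdot_{\chi(s)}$ in the original frame, since $R^{\pm1}$ are uniformly bounded in $\|\cdot\|_+$.

Every $s$-derivative of $(R\otimes R)^*G\,(R\otimes R)$ is flat at $\chi(0)$. Lemmas 3 and 4 therefore give the following properties, \emph{uniformly in $N$}:

(i) $K$ has gap at least $\Delta$, and $\av{\Phi,(K+1)\Phi}\asymp\nn\Phi^2$;

(ii) for $j\ge1$, the form norm of $\partial_s^jK$ is dominated by a fixed bounded integrable function of $s$;

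(iii) at both ends $(\eps\partial_s)^jK=\ord(\eps^\alpha)$ for $j\ge1$, by Eq.~\eqref{endder}.

The subtracted eigenvalue respects (ii) and (iii) by ordinary perturbation theory, using (i).

Under the evolution generated by $K$, the expectation of $K+1$ changes only through $\partial_sK$. By (i) and (ii), this evolution and its inverse are bounded in $\nn\cdot$. The term containing $\gamma$ has norm at most $CN^{3/2}\|\gamma\|_+$ on this space, because
\[
c\|h_1^{1/2}\Phi\|\le\nn\Phi\le C\sqrt N\|h_1^{1/2}\Phi\| .
\]
By Duhamel's formula and Eq.~\eqref{slowres}, it changes the propagator by $\ord(N^{3/2}\eps^{4\alpha})=\ord(\eps^\alpha)$.

We can now apply the usual adiabatic expansion \cite{expansion} to $K$. Let $\Phi_0$ be its normalized ground state, with $\av{\Phi_0,\partial_s\Phi_0}=0$. Let $K^{-1}$ be the reduced resolvent, which by (i) maps the dual space boundedly into the form space. Set
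\[
\Phi_j=iK^{-1}\partial_s\Phi_{j-1}+a_j\Phi_0 ,
\]
with $a_j$ fixed by $a_j(0)=0$ and $\av{\Phi_0,\partial_s\Phi_j}=0$. Then
\[
(i\eps\partial_s-K)\sum_{j=0}^\alpha\eps^j\Phi_j=i\eps^{\alpha+1}\partial_s\Phi_\alpha .
\]
By induction, each term of $\partial_s\Phi_{j-1}$ is a product of uniformly bounded factors, at least one of which is $\partial_s^lK$ with $1\le l\le j$. Property (ii) then shows that the sum follows an exact solution to within $\ord(\eps^\alpha)$ in $\nn\cdot$. By (iii), at both ends the sum is a multiple of $\Phi_0$ up to $\ord(\eps^\alpha)$. Returning to the original frame and using unitarity, we obtain
\begin{equation}
\varrho(\mathcal U\Omega_\chi^i,\Omega_\chi^f)\le C\eps^\alpha,\qquad
\varrho(\mathcal U\Phi,\mathcal U\Phi')\asymp\varrho(\Phi,\Phi').
\label{dynamic}
\end{equation}
For $T=\infty$ all bounds are uniform in the final time, which is sent to infinity last.

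It remains to combine these estimates. The heat satisfies
\[
\sqrt{NQ_N}=\mathcal D(\mathcal U\Omega^i)\asymp\varrho(\mathcal U\Omega^i,\Omega^f).
\]
Consider the chain of states $\mathcal U\Omega^i$, $\mathcal U\Omega_\chi^i$, $\Omega_\chi^f$, $\Omega^f$. By Eqs.~\eqref{static} and \eqref{dynamic}, its three steps have lengths at most $C\sqrt N\ell_i$, $C\eps^\alpha$ and $C\sqrt N\ell_f$. This proves the upper bound in (a). In both regimes that bound used only the vanishing of $u',\dots,u^{(\alpha-1)}$ at the ends, so the remark on $\alpha=\infty$ also follows.

If $\alpha_i\ne\alpha_f$, Eq.~\eqref{ends} shows that one of $\ell_i,\ell_f$ is $\asymp\eps^\alpha$ while the other is $\ord(\eps^{\alpha+1})$. For large $N$ and small $\eps$, the corresponding step has length at least $c\sqrt N\eps^\alpha$ and dominates the other two. This proves the lower bound in (a).

If $\alpha_f<\alpha_i$, then
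\[
\mathcal D(\mathcal U\Omega^i)=\mathcal D(\Omega_\chi^f)+\ord(\sqrt N\eps^{\alpha+1}+\eps^\alpha).
\]
Equations \eqref{hess}, \eqref{ends} and \eqref{static} turn this into $\eps^{-2\alpha}Q_N=F+\ord(\eps+N^{-1/2})$. Since $\Lambda$ can be taken arbitrarily large, this and Eq.~\eqref{large} prove (c). $\square$

\emph{Relation to earlier work; open problems} ---
The exponents and the role of the endpoint kink were identified in Refs.~\cite{ZH,HZ}. For small ramps, Eq.~\eqref{F} agrees with the large-$\tau$ form of the spectral formula of Eckstein and Kollar \cite{EK}. The gain from vanishing endpoint derivatives is classical for a fixed linear system \cite{expansion}. Adiabatic theorems uniform in system size are known for gapped lattice spins and fermions \cite{lattice}. They rest on locality estimates that are not available for the present gas.

Nonlinear adiabatic theorems were proved for weak or finite-rank nonlinearities in Refs.~\cite{weak,GG}, and for the confined GP equation in Ref.~\cite{BS}. That work allows far more general traps and also controls the global phase. At $N=\infty$ and $\chi=\varphi$, Lemma 5 is a version of its relative-energy argument. Our additions are the higher orders, the lower bounds, the exact amplitude, and the passage to $N$ particles. The long-time mean-field results we know of rely on dispersion \cite{dispersive} or on a stationary condensate \cite{BBM}.

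Several tools are borrowed. Lemma 3 uses the counting technique of Ref.~\cite{Pickl}. The positivity argument in Lemma 4 is the Onsager-type bound used in Ref.~\cite{Seiringer}, and for smooth potentials the uniform gap of $H_N$ follows from Refs.~\cite{Seiringer,LNSS}. We included a proof in order to cover the contact interaction.

Several questions remain. For $\alpha_i\le\alpha_f$ and $N\lesssim\tau^{2\alpha}$ we have bounds but no amplitude. Such slow ramps may resolve avoided crossings between one-phonon and multi-phonon levels, so Eq.~\eqref{F} could need modification there. Our constants are not uniform in the Thomas-Fermi limit $U\to\infty$. In $D=2,3$ our finite-$N$ results require a potential of fixed range. An extension to the dilute GP scaling would have to transport the short-range pair correlations along the ramp as well.

\end{document}
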